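\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}_2}
\newcommand{\OO}{\mathcal{O}_2}
\newcommand{\F}{\mathcal{F}_2}
\newcommand{\BB}{\mathcal{B}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\journal{}
\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
  \let\@oddfoot\@empty\let\@evenfoot\@empty}
\makeatother

\begin{document}

\begin{frontmatter}

\title{Non-maximality and intermediate subalgebras in \\
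the \(2\)-adic ring \(C^*\)-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a recent paper of Oyetunbi and Yang asserts that the canonical Cuntz algebra $\mathcal{O}_2$ is a maximal $C^*$-subalgebra of the $2$-adic ring $C^*$-algebra $\mathcal{Q}_2=C^*(u,s_2)$. This assertion is false: $\mathcal{O}_2$ and $(1-s_2)u$ generate an algebra lying strictly between the two. We prove the correct statement by a short, self-contained argument. The intermediate $C^*$-algebras correspond bijectively to the closed subsets of the circle, and only $\mathcal{O}_2$ and $\mathcal{Q}_2$ are gauge invariant. The same classification holds for the crossed products and the fixed-point algebras of the flip-flop. We also give direct proofs that the CAR algebra is maximal in the Bunce--Deddens algebra and that $\mathcal{O}_2\subset\mathcal{Q}_2$ is singular.
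\end{abstract}

\end{frontmatter}

\section{Introduction}

A basic invariant of an inclusion of $C^*$-algebras is its lattice of intermediate subalgebras. In favourable cases a Galois correspondence describes this lattice by means of subgroups or open subgroupoids \cite{Izumi02, BEFPR21}. Such descriptions can fail, even for Cartan inclusions \cite[Example 5.1]{BEFPR21}.

The $2$-adic ring $C^*$-algebra $\Q$, studied by Larsen and Li \cite{LL12}, has two generators, a unitary $u$ and an isometry $s_2$. The isometries $s_1:=us_2$ and $s_2$ generate a copy of the Cuntz algebra $\OO$. Aiello, Conti and Rossi proved that the inclusion $\OO\subset\Q$ has no conditional expectation \cite{ACR18} and is not regular \cite{ACR20}, and Bassi and Conti proved that it is rigid \cite{BC25}. Whether it has a proper intermediate $C^*$-algebra is \cite[Question 9.1]{ACR21}.

Oyetunbi and Yang state in \cite[Theorem 1.1]{OY25} that it has none, that is, that $\OO$ is maximal in $\Q$. They argue by means of partial crossed products and Rokhlin dimension, and they apply the statement in \cite{OY26}. No proof of that statement, simpler or otherwise, can be given, because it has a counterexample.

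\begin{theo}[Proposition \ref{P:counter}]\label{T:A}
$\OO$ is not a maximal $C^*$-subalgebra of $\Q$. In fact,
\[
\OO\subsetneq C^*\big(\OO,(1-s_2)u\big)\subsetneq\Q .
\]
\end{theo}

The verification takes a few lines, and Remark \ref{R:gap} locates the step of \cite{OY25} that fails. Our main result replaces maximality by a list of all intermediate algebras. For $z\in\TT$, represent $\Q$ on $\ell^2(\ZZ)$ by $\pi_z(u)e_m=e_{m+1}$ and $\pi_z(s_2)e_m=ze_{2m}$. Let $P$ be the projection onto $\ell^2(\ZZ_{\ge0})$. For a closed set $K\subset\TT$, put
\begin{equation}\label{E:AK}
\A_K:=\{x\in\Q: [P,\pi_z(x)]=0\text{ for all }z\in K\}.
\end{equation}

\begin{theo}[Theorem \ref{T:main} and Corollary \ref{C:gauge}]\label{T:B}
The map $K\mapsto\A_K$ is an order-reversing bijection from the closed subsets of $\TT$ onto the $C^*$-algebras between $\OO$ and $\Q$. In particular, $\OO$ is maximal among the proper gauge-invariant $C^*$-subalgebras of $\Q$.
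\end{theo}

Let $\sigma$ be the flip-flop of $\Q$, which exchanges $s_1$ and $s_2$ and inverts $u$. The two maximality assertions about $\sigma$ in \cite[Theorem 1.3]{OY25} are also false, and they are corrected in the same way.

\begin{theo}[Theorem \ref{T:crossed} and Corollary \ref{C:fixed}]\label{T:C}
The maps $K\mapsto\A_K\rtimes_\sigma\ZZ_2$ and $K\mapsto\A_K^\sigma$ are bijections from the closed subsets of $\TT$ onto the intermediate $C^*$-algebras of $\OO\rtimes_\sigma\ZZ_2\subset\Q\rtimes_\sigma\ZZ_2$ and of $\OO^\sigma\subset\Q^\sigma$, respectively.
\end{theo}

On the other hand, \cite[Theorem 1.4 and Corollary 3.8]{OY25} are true, although the second was deduced there from the maximality of $\OO$. We give short proofs of both.

\begin{theo}[Corollaries \ref{C:car} and \ref{C:singular}]\label{T:D}
The CAR algebra $\F$ is maximal in the Bunce--Deddens algebra $\BB$. Every unitary of $\Q$ that normalizes $\OO$ belongs to $\OO$.
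\end{theo}

Corollary \ref{C:endo} recovers one of the applications in \cite{OY26}. The description of $\Q^\sigma$ in \cite[Theorem 1.2]{OY25} does not rely on maximality and is not examined here.

Our method rests on one approximation, Lemma \ref{L:key}: modulo $\OO$, an element $x\in\Q$ can be rebuilt from the matrix coefficients of the operators $\pi_z(x)$. Its proof uses only the defining relations and elementary $C^*$-algebra theory. Several ingredients come from earlier work. The representation $\pi_1$ is the canonical representation of \cite{LL12}, and its splitting along $P$ on restriction to $\OO$ is studied in \cite{ACR18}. The idea of cutting an orbit in two, and comparing a subalgebra with the ambient algebra through the resulting projection, goes back to Putnam's work on orbit breaking and excision \cite{Put89, Put97}. Indeed, $\F\subset\BB$ is his orbit-breaking inclusion for the dyadic odometer.

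\section{Preliminaries and notation}

This section collects the identities in $\Q$ that we need, and introduces matrix coefficients and Toeplitz elements.

\subsection{Basic facts about $\Q$}

\begin{defn}
We denote by $\Q$ the universal $C^*$-algebra of a unitary $u$ and an isometry $s_2$ subject to
\[
s_2u=u^2s_2,\qquad s_2s_2^*+us_2s_2^*u^*=1 .
\]
We put $s_1:=us_2=u^*s_2u$ and $\OO:=C^*(s_1,s_2)$.
\end{defn}

For $n\ge0$ and $i\in\ZZ$, consider the isometry $v_{n,i}:=u^is_2^n$. The first relation gives
\begin{equation}\label{E:mult}
v_{k,a}v_{r,m}=v_{k+r,\,a+2^km},\qquad\text{in particular}\quad v_{n,i}u=v_{n,\,i+2^n}.
\end{equation}
So the words of length $n$ in $s_2=v_{1,0}$ and $s_1=v_{1,1}$ are exactly the $v_{n,i}$ with $0\le i<2^n$, and
\begin{equation}\label{E:inO}
v_{n,i}\in\OO\quad(0\le i<2^n),\qquad v_{n,i}u\in\OO\quad(-2^n\le i<0).
\end{equation}
Call a pair of integers $(i,j)$ \emph{mixed} if exactly one of them is negative. Since $v_{k,i}v_{l,j}^*=(v_{k,i}u)(v_{l,j}u)^*$, we get
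\begin{equation}\label{E:unmixed}
v_{k,i}v_{l,j}^*\in\OO\quad\text{if }|i|<2^k,\ |j|<2^l\text{ and }(i,j)\text{ is not mixed}.
\end{equation}

The range projections of the words of length $n$ sum to $1$, and by \eqref{E:mult} the projection $v_{n,i}v_{n,i}^*$ depends only on $i$ modulo $2^n$. For $n\ge1$ we use the centred set of residues $I_n:=\{-2^{n-1},\dots,2^{n-1}-1\}$. Then
\begin{equation}\label{E:cuntz}
\sum_{i\in I_n}v_{n,i}v_{n,i}^*=1,\qquad v_{n,i}^*v_{n,j}=\delta_{ij}1\quad(i,j\in I_n).
\end{equation}

The \emph{monomials} $v_{k,a}v_{l,b}^*$ span a dense subspace of $\Q$. Indeed, their span contains $1$ and is stable under left multiplication by $u^{\pm1}$ and $s_2$. To treat $s_2^*$, we may assume $k\ge1$, by inserting \eqref{E:cuntz} between the two factors. Then $s_2^*v_{k,a}$ is $v_{k-1,a/2}$ for even $a$ and $0$ for odd $a$.

The \emph{gauge action} of $\TT$ is given by $\alpha_z(u)=u$ and $\alpha_z(s_2)=zs_2$. It leaves $\OO$ invariant. Its fixed-point algebras in $\Q$ and $\OO$ are the Bunce--Deddens algebra $\BB$ and the CAR algebra $\F=\OO\cap\BB$. The conditional expectation $E:=\int_\TT\alpha_z\,dz$ maps $\Q$ onto $\BB$ and $\OO$ onto $\F$. Applying $E$ to monomials shows that $\BB=C^*(\F,u)$.

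\subsection{Matrix coefficients}

The operators $\pi_z(u)$ and $\pi_z(s_2)$ of the introduction satisfy the defining relations. So $\pi_z$ is a representation of $\Q$, with $\pi_z=\pi_1\circ\alpha_z$ and
\[
\pi_z(v_{k,a})e_m=z^ke_{a+2^km}.
\]
The maps $m\mapsto2m$ and $m\mapsto2m+1$ preserve both $\ZZ_{\ge0}$ and $\ZZ_{<0}$, whereas $m\mapsto m+1$ moves only $-1$ from one set to the other. Hence
\begin{equation}\label{E:comm}
[P,\pi_z(x)]=0\quad(x\in\OO),\qquad [P,\pi_z(u)]=\theta,
\end{equation}
where $\theta$ is the rank-one operator $\xi\mapsto\langle\xi,e_{-1}\rangle e_0$. In particular, each $\A_K$ in \eqref{E:AK} is a $C^*$-algebra between $\OO$ and $\Q$.

For $x\in\Q$ and $i,j\in\ZZ$, define $x_{ij}\in C(\TT)$ by
\[
x_{ij}(z):=\langle\pi_z(x)e_j,e_i\rangle .
\]
Then $(x^*)_{ij}=\overline{x_{ji}}$. Moreover, $x\in\A_K$ if and only if $x_{ij}|_K=0$ for every mixed pair $(i,j)$.

\subsection{Toeplitz elements}

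We recall the usual Toeplitz calculus of an isometry. The matrix
\[
U:=\begin{pmatrix}s_2&1-s_2s_2^*\\0&s_2^*\end{pmatrix}\in M_2(C^*(s_2))
\]
is unitary. For $f\in C(\TT)$, let $T(f)$ be the upper left entry of $f(U)$. The map $T$ is unital and completely positive. If $\zeta$ denotes the identity function on $\TT$, then $T(\zeta^d)=s_2^d$ and $T(\zeta^{-d})=s_2^{*d}$ for $d\ge0$. Since $u^*s_2u=s_1$, we have
\begin{equation}\label{E:TinO}
T(f)\in C^*(s_2)\subset\OO,\qquad u^*T(f)u\in C^*(s_1)\subset\OO .
\end{equation}
The identities
\begin{equation}\label{E:T}
T(\bar\zeta f)=s_2^*T(f),\qquad T(\zeta f)=T(f)s_2,\qquad \pi_z(T(f))e_0=f(z)e_0
\end{equation}
are immediate when $f$ is an integer power of $\zeta$. They hold for all $f$ by linearity and continuity.

\section{The $C^*$-subalgebras between $\OO$ and $\Q$}\label{S:main}

In this section we first exhibit one proper intermediate algebra, and then determine all of them.

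\begin{prop}\label{P:counter}
Let $x:=(1-s_2)u$. Then $\OO\subsetneq C^*(\OO,x)\subsetneq\Q$.
\end{prop}

\begin{proof}
Since $\pi_1(s_2)e_0=e_0$, \eqref{E:comm} gives
\[
[P,\pi_1(x)]=(1-\pi_1(s_2))\theta=0 .
\]
So $P$ commutes with $\pi_1(C^*(\OO,x))$. It does not commute with $\pi_1(u)$, and hence $u\notin C^*(\OO,x)$. If $x$ belonged to $\OO$, then so would $x+\alpha_{-1}(x)=2u$, which we have just excluded.
\end{proof}

For $n\ge1$, define
\[
\Phi_n:\Q\to\Q,\qquad \Phi_n(x):=\sum_{i,j\in I_n}v_{n,i}\,T(x_{ij})\,v_{n,j}^* .
\]
This is the composite of three unital completely positive maps: the compression $x\mapsto(x_{ij})_{i,j\in I_n}\in M_{2^n}(C(\TT))$, the entrywise application of $T$, and the $^*$-homomorphism $(y_{ij})\mapsto\sum v_{n,i}y_{ij}v_{n,j}^*$ provided by \eqref{E:cuntz}. So $\Phi_n$ is contractive and preserves adjoints.

\begin{lem}\label{L:key}
For every $x\in\Q$, we have $\dist(x-\Phi_n(x),\OO)\to0$ as $n\to\infty$.
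\end{lem}

\begin{proof}
The elements with this property form a closed self-adjoint subspace. It therefore suffices to treat a monomial $x=v_{k,a}v_{l,b}^*$ with $d:=k-l\ge0$.

Put $i_m:=a+2^km$ and $j_m:=b+2^lm$ for $m\in\ZZ$. Then $x_{i_mj_m}=\zeta^d$, and all other coefficients of $x$ vanish. Take $n>l$ with $|a|,|b|<2^{n-1}$, and set $y_m:=v_{n+d,\,i_m}v_{n,\,j_m}^*$. The definition of $\Phi_n$, together with \eqref{E:cuntz} and \eqref{E:mult}, gives
\[
\Phi_n(x)=\sum_{m:\ i_m,j_m\in I_n}y_m,\qquad
x=\sum_{m\in I_{n-l}}v_{k,a}v_{n-l,m}v_{n-l,m}^*v_{l,b}^*=\sum_{m\in I_{n-l}}y_m .
\]
In the sum for $\Phi_n(x)$ we have $|i_m|,|j_m|\le2^{n-1}$. In the sum for $x$ we have $|i_m|\le|a|+2^{n+d-1}<2^{n+d}$ and $|j_m|\le|b|+2^{n-1}<2^n$. By \eqref{E:unmixed}, a term $y_m$ of either sum lies in $\OO$ whenever $(i_m,j_m)$ is not mixed.

The set of $m$ for which $(i_m,j_m)$ is mixed is finite and does not depend on $n$. For large $n$ each such $m$ occurs in both sums, and the corresponding terms cancel. Thus $x-\Phi_n(x)\in\OO$ for all large $n$.
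\end{proof}

We can now give the full answer to \cite[Question 9.1]{ACR21}.

\begin{theo}\label{T:main}
Every $C^*$-algebra $A$ with $\OO\subset A\subset\Q$ equals $\A_K$ for a unique closed set $K\subset\TT$. Moreover, $\A_K\subset\A_L$ if and only if $L\subset K$. In particular, $\OO=\A_\TT$ and $\Q=\A_\emptyset$.
\end{theo}

\begin{proof}
Consider the closed subspace $J:=\{f\in C(\TT):T(f)u\in A\}$. By \eqref{E:T} and $s_2u=us_1$,
\[
T(\bar\zeta f)u=s_2^*\,(T(f)u),\qquad T(\zeta f)u=(T(f)u)\,s_1 .
\]
So $J$ is stable under multiplication by $\zeta$ and $\bar\zeta$, and is therefore an ideal. Write $J=\{f:f|_K=0\}$ with $K\subset\TT$ closed. We claim that $A=\A_K$.

Let $x\in A$ and $i\ge0>j$. For large $n$, \eqref{E:cuntz} gives
\begin{equation}\label{E:extract}
T(x_{ij})u=v_{n,i}^*\,\Phi_n(x)\,(v_{n,j}u).
\end{equation}
The two outer factors are contractions in $\OO$ by \eqref{E:inO}. By Lemma \ref{L:key},
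\[
\dist(T(x_{ij})u,A)\le\dist(\Phi_n(x),A)\longrightarrow0 .
\]
Hence $x_{ij}\in J$, that is, $x_{ij}|_K=0$. Applying this to $x^*$ covers the remaining mixed pairs, so $x\in\A_K$.

Conversely, let $x\in\A_K$. By Lemma \ref{L:key}, to get $x\in A$ it suffices to show that every term $v_{n,i}T(x_{ij})v_{n,j}^*$ of $\Phi_n(x)$ lies in $A$. We use \eqref{E:inO} and \eqref{E:TinO}. If $i,j\ge0$, its three factors lie in $\OO$. If $i,j<0$, it equals
\[
(v_{n,i}u)\,(u^*T(x_{ij})u)\,(v_{n,j}u)^*\in\OO .
\]
If $i\ge0>j$, then $x_{ij}\in J$ and the term equals
\[
v_{n,i}\,(T(x_{ij})u)\,(v_{n,j}u)^*\in A .
\]
If $j\ge0>i$, it is the adjoint of a term of the last kind for $x^*\in\A_K$. This proves the claim.

Finally, \eqref{E:comm} and \eqref{E:T} give $[P,\pi_z(T(f)u)]=f(z)\theta$. So, for every closed $K$,
\begin{equation}\label{E:test}
T(f)u\in\A_K\iff f|_K=0 .
\end{equation}
By Urysohn's lemma, $\A_K\subset\A_L$ forces $L\subset K$. The converse is clear, and uniqueness follows. The least and the greatest intermediate algebras must then be $\A_\TT$ and $\A_\emptyset$.
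\end{proof}

The first consequence is the form of maximality that does hold.

\begin{cor}\label{C:gauge}
\leavevmode
\begin{enumerate}
\item[(i)] The only gauge-invariant $C^*$-algebras between $\OO$ and $\Q$ are $\OO$ and $\Q$.
\item[(ii)] For $x\in\Q$, we have $C^*(\OO,x)=\A_{K(x)}$, where
\[
K(x):=\{z\in\TT:[P,\pi_z(x)]=0\}.
\]
\item[(iii)] The maximal $C^*$-subalgebras of $\Q$ containing $\OO$ are exactly the algebras $\A_{\{z\}}=C^*(\OO,(z-s_2)u)$, $z\in\TT$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $\alpha_t(\A_K)=\A_{\bar tK}$, and only $\TT$ and $\emptyset$ are invariant under all rotations.

(ii) The set $K(x)$ is closed, being the common zero set of the $x_{ij}$ with $(i,j)$ mixed. Since $x\in\A_K$ exactly when $K\subset K(x)$, the least intermediate algebra containing $x$ is $\A_{K(x)}$.

(iii) The minimal nonempty closed sets are the singletons. By \eqref{E:test}, $K((z-s_2)u)=\{z\}$.
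\end{proof}

Next we reprove \cite[Theorem 1.4]{OY25}, without partial actions or a Galois correspondence.

\begin{cor}\label{C:car}
$\F$ is a maximal $C^*$-subalgebra of $\BB$.
\end{cor}

\begin{proof}
Let $B$ be a $C^*$-algebra with $\F\subsetneq B\subset\BB$, and take $x\in B\setminus\F$. The functions $x_{ij}$ are constant, and $x\notin\OO=\A_\TT$. Replacing $x$ by $x^*$ if necessary, we find $i\ge0>j$ with $c:=x_{ij}\ne0$. Since $x-\Phi_n(x)\in\BB$, Lemma \ref{L:key} and the expectation $E$ give $\dist(x-\Phi_n(x),\F)\to0$. For large $n$,
\[
(v_{n,0}v_{n,i}^*)\,\Phi_n(x)\,(v_{n,j}v_{n,-1}^*)=c\,v_{n,0}v_{n,-1}^*
=c\Big(u-\sum_{m=1}^{2^n-1}v_{n,m}v_{n,m-1}^*\Big).
\]
By \eqref{E:unmixed}, the outer factors on the left and the sum on the right lie in $\F$. Hence $|c|\dist(u,B)\le\dist(\Phi_n(x),B)\to0$. So $u\in B$ and $B=\BB$.
\end{proof}

The following statement is \cite[Corollary 3.8]{OY25}. Compare also the proof of non-regularity in \cite{ACR20}.

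\begin{cor}\label{C:singular}
If $w\in\Q$ is a unitary with $w\OO w^*=\OO$, then $w\in\OO$.
\end{cor}

\begin{proof}
Fix $z\in\TT$. As $n\to\infty$, the projections $\pi_z(v_{n,i}v_{n,i}^*)\in\pi_z(\OO)$ decrease to the projection onto $\mathbb{C}e_i$. So an operator commuting with $\pi_z(\OO)$ is diagonal, and its entries satisfy $c_m=c_{2m}=c_{2m+1}$. It follows that $\pi_z(\OO)'=\mathbb{C}P+\mathbb{C}(1-P)$, and thus $\pi_z(w)P\pi_z(w)^*$ is $P$ or $1-P$. By \eqref{E:comm}, $P$ commutes with $\pi_z(\Q)$ modulo compact operators, which rules out $1-P$. Hence $w\in\A_\TT=\OO$.
\end{proof}

The next equivalence was derived from maximality in \cite[Section 4.2]{OY26}. It too remains true.

\begin{cor}\label{C:endo}
Let $\lambda$ be a unital $^*$-endomorphism of $\Q$ with $\lambda(\OO)\subset\OO$. Then $\lambda(\OO)=\OO$ if and only if $\lambda(\Q)=\Q$.
\end{cor}

\begin{proof}
Since $\Q$ is simple \cite{LL12}, $\lambda$ is injective. By Theorem \ref{T:main}, the lattices of intermediate algebras of $\OO\subset\A_K$ and of $\A_K\subset\Q$ are isomorphic to the lattices of open subsets of $\TT\setminus K$ and of $K$, respectively. A Hausdorff space is determined by its lattice of open sets, and no proper subset of $\TT$ is homeomorphic to $\TT$.

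If $\lambda(\OO)=\OO$, write $\lambda(\Q)=\A_K$. The inclusion $\OO\subset\A_K$ is isomorphic to $\OO\subset\Q$, so $K=\emptyset$. If $\lambda(\Q)=\Q$, write $\lambda^{-1}(\OO)=\A_K$. The inclusion $\A_K\subset\Q$ is isomorphic to $\OO\subset\Q$, so $K=\TT$.
\end{proof}

\begin{rmk}\label{R:gap}
The proof of \cite[Theorem 3.7]{OY25} obtains finite relative Rokhlin dimension from the assertion that central sequences of $\F$ remain central in $\BB$. For this it writes $\F\subset\BB$ as $M_{2^\infty}(\mathbb{C})\subset M_{2^\infty}(C(\TT))$ and appeals to \cite[Example 2.3]{OY25}, which concerns inclusions $C\otimes1\subset C\otimes D$. The inclusion $\F\subset\BB$ is not of that form, and the assertion fails. To see this, let
\[
q_n:=\sum_{i=0}^{2^n-1}v_{n,i}\,s_2s_2^*\,v_{n,i}^*\in\F .
\]
This projection commutes with $v_{n,i}v_{n,j}^*$ for $0\le i,j<2^n$. These elements span an increasing sequence of matrix algebras with dense union in $\F$, so $(q_n)$ is central in $\F$. But $\pi_1(q_n)e_0=e_0$ and $\pi_1(q_n)e_{-1}=0$, so $\|[q_n,u]\|\ge1$ for every $n$.
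\end{rmk}

\section{The flip-flop and its associated intermediate subalgebras}

The flip-flop is the automorphism $\sigma$ of $\Q$ of order two with $\sigma(s_2)=s_1$ and $\sigma(u)=u^*$. Each element of $\Q\rtimes_\sigma\ZZ_2$ is uniquely of the form $x+yW$ with $x,y\in\Q$, where $W$ is the self-adjoint unitary implementing $\sigma$.

The unitary $F$ on $\ell^2(\ZZ)$ given by $Fe_m=e_{-1-m}$ satisfies $\pi_z(\sigma(x))=F\pi_z(x)F$, as one checks on the generators. Since $FPF=1-P$, every $\A_K$ is $\sigma$-invariant. From $s_1^n=u^*s_2^nu$ we also obtain
\begin{equation}\label{E:sigma}
\sigma(v_{n,j}u)=u^{-j}s_1^nu^*=v_{n,\,-1-j}.
\end{equation}

\begin{theo}\label{T:crossed}
Every $C^*$-algebra $C$ with $\OO\rtimes_\sigma\ZZ_2\subset C\subset\Q\rtimes_\sigma\ZZ_2$ equals $\A_K\rtimes_\sigma\ZZ_2$ for a unique closed set $K\subset\TT$.
\end{theo}

\begin{proof}
By Theorem \ref{T:main}, $C\cap\Q=\A_K$ for a unique $K$, and then $\A_K\rtimes_\sigma\ZZ_2\subset C$. For the reverse inclusion, let $c=x+yW\in C$ and put $c_n:=\Phi_n(x)+\Phi_n(y)W$. Lemma \ref{L:key} gives $\dist(c_n,C)\to0$. If $i\ge0>j$ and $n$ is large, then as in \eqref{E:extract}, and using \eqref{E:sigma},
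\[
v_{n,i}^*\,c_n\,(v_{n,j}u)=T(x_{ij})u+T(y_{i,-1-j})W .
\]
The outer factors on the left are contractions in $\OO$, and the right side does not depend on $n$. So the right side lies in $C$. Its second term lies in $\OO\rtimes_\sigma\ZZ_2$. Hence $T(x_{ij})u\in C\cap\Q=\A_K$, and $x_{ij}|_K=0$ by \eqref{E:test}. The same argument for $c^*=x^*+\sigma(y^*)W$ covers the remaining mixed pairs. Thus $x\in\A_K$, and $y=(c-x)W\in C\cap\Q=\A_K$.
\end{proof}

\begin{cor}\label{C:fixed}
Every $C^*$-algebra between $\OO^\sigma$ and $\Q^\sigma$ equals $\A_K^\sigma$ for a unique closed set $K\subset\TT$.
\end{cor}

\begin{proof}
As in \cite{OY25}, we cut down by $e:=\frac12(1+W)$. The self-adjoint unitary $g:=s_1s_1^*-s_2s_2^*$ satisfies $\sigma(g)=-g$, so $geg=1-e$. Thus $e$, $eg$, $ge$, $geg$ are matrix units for a unital copy of $M_2(\mathbb{C})$ in $\OO\rtimes_\sigma\ZZ_2$. Consequently $C\mapsto eCe$ is a bijection from the algebras in Theorem \ref{T:crossed} onto the $C^*$-algebras between $e(\OO\rtimes_\sigma\ZZ_2)e$ and $e(\Q\rtimes_\sigma\ZZ_2)e$. Since $exe=\frac12(x+\sigma(x))e$ for $x\in\Q$, we have $e(\A_K\rtimes_\sigma\ZZ_2)e=\A_K^\sigma e$. Finally, $x\mapsto xe$ is an injective $^*$-homomorphism on $\Q^\sigma$.
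\end{proof}

We close with an observation about other bases.

\begin{rmk}
For $N\ge2$, the algebra $\mathcal{Q}_N$ is defined by $su=u^Ns$ and $\sum_{i=0}^{N-1}u^iss^*u^{-i}=1$. It contains $\mathcal{O}_N=C^*(u^is:0\le i<N)$. Represent it on $\ell^2(\ZZ)$ by $ue_m=e_{m+1}$ and $se_m=e_{Nm}$. Again $P$ commutes with $\mathcal{O}_N$, $[P,u]=\theta$ and $se_0=e_0$. The proof of Proposition \ref{P:counter} therefore applies unchanged to $(1-s)u$, and $\mathcal{O}_N$ is not maximal in $\mathcal{Q}_N$ for any $N$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ACR18}
V. Aiello, R. Conti, S. Rossi, A look at the inner structure of the $2$-adic ring $C^*$-algebra and its automorphism groups, Publ. Res. Inst. Math. Sci. 54 (2018), 45--87.

\bibitem{ACR20}
V. Aiello, R. Conti, S. Rossi, Normalizers and permutative endomorphisms of the $2$-adic ring $C^*$-algebra, J. Math. Anal. Appl. 481 (2020), 123395.

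\bibitem{ACR21}
V. Aiello, R. Conti, S. Rossi, A hitchhiker's guide to endomorphisms and automorphisms of Cuntz algebras, Rend. Mat. Appl. (7) 42 (2021), 61--162.

\bibitem{BC25}
J. Bassi, R. Conti, On the inclusion $\mathcal{O}_2\subset\mathcal{Q}_2$, preprint, 2025.

\bibitem{BEFPR21}
J. H. Brown, R. Exel, A. H. Fuller, D. R. Pitts, S. A. Reznikoff, Intermediate $C^*$-algebras of Cartan embeddings, Proc. Amer. Math. Soc. Ser. B 8 (2021), 27--41.

\bibitem{Izumi02}
M. Izumi, Inclusions of simple $C^*$-algebras, J. Reine Angew. Math. 547 (2002), 97--138.

\bibitem{LL12}
N. S. Larsen, X. Li, The $2$-adic ring $C^*$-algebra of the integers and its representations, J. Funct. Anal. 262 (2012), 1392--1426.

\bibitem{OY25}
D. Oyetunbi, D. Yang, Maximality and symmetry related to the $2$-adic ring $C^*$-algebra, arXiv:2508.13344, 2025.

\bibitem{OY26}
D. Oyetunbi, D. Yang, Endomorphisms of the $2$-adic ring $C^*$-algebra and its Weyl group, arXiv:2607.26172, 2026.

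\bibitem{Put89}
I. F. Putnam, The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set, Pacific J. Math. 136 (1989), 329--353.

\bibitem{Put97}
I. F. Putnam, An excision theorem for the $K$-theory of $C^*$-algebras, J. Operator Theory 38 (1997), 151--171.

\end{thebibliography}

\end{document}
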